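\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathfrak h}
\newcommand{\ex}{\mathbf e}
\newcommand{\se}{\mathsf e}
\newcommand{\cy}{\mathsf c}
\newcommand{\K}{\mathsf K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
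\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Motivic S-duality for bow varieties of affine types A and D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D21; Secondary 11F37, 16G20, 17B67}
\keywords{bow variety, generating series, quantum modular form, string function}

\begin{document}

\begin{abstract}
The generating series of Euler numbers of bow varieties of affine type A are modular, but their motivic refinements are not. We find the transformation law that the refined series satisfy instead. In affine types A and D, and for any number of D5 branes, they form a vector whose $\SL_2(\Z)$-cocycle continues across the real axis to a cut plane. The cocycle is given by integrals of Faddeev's quantum dilogarithm. In type D this rests on a new product formula for the refined series. The same method extends the Kac--Peterson modularity of string functions to their $t$-analogues, for every untwisted affine Lie algebra and every positive level.
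\end{abstract}

\maketitle

\section{Introduction}

Cherkis \cite{Ch} constructed instantons on ALF spaces from solutions of Nahm's equations on a bow. Bows of affine type $\hat A$ belong to the multi-Taub--NUT spaces, and bows of affine type $\hat D$ to the dihedral ALF spaces. The resulting moduli spaces, the bow varieties, can be described by linear algebra. This is due to Nakajima and Takayama \cite{NT} in type $\hat A$ and to Gaibisso \cite{Ga} in general. Special cases are the Nakajima quiver varieties, which parametrise instantons on ALE spaces.

A main reason for counting these spaces is S-duality \cite{VW}, which predicts that the generating series of their Euler numbers are modular. For ALE spaces the evidence came from Nakajima's action of affine Lie algebras \cite{Na} and the modularity theorem of Kac and Peterson \cite{KP}. For bow varieties of type $\hat A$, Gyenge and Rim\'anyi \cite{GR} proved that the series is a lattice theta function divided by a power of the eta function, in agreement with the free fermions of \cite{DHSV}. They then refined Euler numbers to Betti numbers, and found that this factorisation breaks down once there are two branes of each kind.

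It is natural to ask what becomes of S-duality under the refinement. On surfaces such as $\mathbb P^2$ the refined series are expected to be mock Jacobi forms \cite{AMP}. Bow varieties behave differently. Already the Hilbert schemes of $\C^2$ give $\prod_{l\ge1}(1-tq^l)^{-1}$, whose poles in $\log t$ fill only half of a lattice.

\smallskip

In this paper we answer the question. A bow variety $\M=\M(d,e,f)$ of type $\hat A_{m-1}$ ($m\geq1$) or $\hat D_m$ ($m\ge4$) depends on an integer $d$ and on charges $e\in\Z^n$, $f\in\Z^m$; see Section~\ref{sec:bow}. Its E-polynomial turns out to be a polynomial in the class $t$ of the affine line. We put $\{\M\}=t^{-\dim\M/2}E(\M)$. For a quiver variety this is $\sum_ib_{2i}(\M)\,t^{\dim\M/2-i}$. The refined generating series is
\[
Z_e=y^{f_0}\sum_{d,f}\{\M(d,e,f)\}\,y^fq^d,
\]
where $f_0=0$ in type $\hat A$ and $f_0=(0,\dots,0,n,n)$ in type $\hat D$. Write $\ex(x)=e^{2\pi ix}$ and
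\[
y_j=\ex(\eta_j),\qquad t=\ex(u),\qquad q=\ex(\tau),\qquad \tau\in\HH .
\]
In type $\hat A$ we impose $\sum\eta_j=0$, which loses nothing because $\sum f_j=\sum e_i$. Define a level $k$ and a finite set $\E$ of charge vectors by
\[
\begin{array}{lll}
\hat A_{m-1}: & k=n, & \E=\{0\le e_1\le\dots\le e_n\le m-1\},\\
\hat D_m: & k=2n, & \E=\{2-m\le e_1\le\dots\le e_n\le 2\}.
\end{array}
\]
In type $\hat A$ the elements of $\E$ correspond to the cyclic quiver varieties, one for each framing vector of total dimension $n$ \cite[Section~4]{GR}. For $\gamma\in\SL_2(\Z)$ let $j=\gamma_{21}\tau+\gamma_{22}$. If $\gamma_{21}\neq0$, let $\C_\gamma$ be the cut plane $\{\tau\in\C: j\notin(-\infty,0]\}$.

\begin{theorem}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}
\item Each $Z_e$ converges for $|t|\le1$ and continues meromorphically to all $u\in\C$. It is a $\Q(t,q)$-linear combination of the entries of $\mathbf Z=(Z_e)_{e\in\E}$. For generic $(u,\tau)$ these entries are linearly independent functions of $\eta$.
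\item For each $\gamma\in\SL_2(\Z)$ there is a unique meromorphic matrix $\Omega_\gamma(u,\tau)$, independent of $\eta$, with
\[
\mathbf Z(\eta,u,\tau)=\ex\Big(-\frac{k\gamma_{21}\,\eta\cdot\eta}{2j}\Big)\,\Omega_\gamma(u,\tau)\,\mathbf Z\Big(\frac\eta j,\frac uj,\gamma\tau\Big).
\]
\item If $\gamma_{21}\ne0$, then $\Omega_\gamma$ continues meromorphically from $\C\times\HH$ to $\C\times\C_\gamma$.
\end{enumerate}
\end{theorem}

The substance of the theorem is part (3). The series live on the upper half-plane, but their failure to be modular is analytic across the real axis. This property is Zagier's holomorphic quantum modularity, in the two-variable setting of Garoufalidis and Wheeler \cite{GW}. The cocycle is generated by the matrix $\Omega_S$ attached to $\tau\mapsto-1/\tau$, and \eqref{eq:Omega} expresses $\Omega_S$ through $n$-fold integrals of Faddeev's quantum dilogarithm.

\smallskip

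The geometric input is a product formula for $\sum_eZ_ez^e$. We write $(x)=\prod_{l\ge0}(1-q^lx)$ and $\theta(x)=(x)(q/x)$. The formula is the following in the dihedral case.

\begin{theorem}[{Theorem~\ref{thm:product}}]\label{thm:introD}
In type $\hat D_m$ we have
\[
\sum_{e\in\Z^n}Z_ez^e=\prod_{i=1}^n\frac{z_i^2\,(q)\prod_{j=1}^m\theta(-y_j/z_i)\,\theta(-1/y_jz_i)}{(tq)\,(t/z_i^{2})\,(tqz_i^2)}\;
\prod_{i<j}\frac{\theta(z_i/z_j)\,\theta(1/z_iz_j)}{(tz_i/z_j)(tqz_j/z_i)(t/z_iz_j)(tqz_iz_j)} .
\]
\end{theorem}

For quiver varieties, the Betti numbers were previously given by Hausel's formula \cite{Ha}. That formula is a quotient of two infinite sums over tuples of partitions, and no modular behaviour is visible in it.

The cyclic counterpart of Theorem~\ref{thm:introD} comes out of the same argument. It has the shape of Lusztig's $t$-analogue of weight multiplicity, as one expects from the conjecture of Braverman and Finkelberg \cite{BF}. This leads to a statement for all simple Lie algebras $\mathfrak g$. Let $\Lambda,\lambda$ run over the dominant weights of level $k\geq1$, taken modulo $\delta$, of the untwisted affine algebra $\hat{\mathfrak g}$. Let $m^\Lambda_\nu(t)$ be the $t$-analogue of the multiplicity of $\nu$ in $L(\Lambda)$, and $m_\Lambda$ the modular anomaly. The $t$-string functions form the matrix
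\[
\mathbf K_{\lambda\Lambda}(u,\tau)=q^{m_\Lambda}\sum_{l}m^\Lambda_{\lambda-l\delta}(t)\,q^l .
\]

\begin{theorem}\label{thm:string}
Let $\varrho$ be the Kac--Peterson representation of $\SL_2(\Z)$ on the characters of level $k$. If $\gamma_{21}\neq0$, then the matrix $\Omega_\gamma$ defined by
\[
\mathbf K(u,\tau)=\Omega_\gamma(u,\tau)\,\mathbf K(u/j,\gamma\tau)\,\varrho(\gamma)
\]
continues meromorphically to $\C\times\C_\gamma$.
\end{theorem}

The $t$-string functions were studied by Viswanath \cite{Vi}. For $\mathfrak g=\mathfrak{sl}_2$, Sharma and Viswanath \cite{SV} related them to Hecke indefinite modular forms. We know of no earlier transformation law for general $\mathfrak g$ and $k$.

\smallskip

The proof has three steps. First, we count points over finite fields. Each brane becomes a vertex operator on the Hall algebra of the affine line, and each end of a dihedral diagram reflects these operators. This exhibits $Z_e$ as a linear functional evaluated on a theta function. Second, we expand the theta function in Poincar\'e series modelled on affine Hall--Littlewood functions. Pairing a functional at $\tau$ with a Poincar\'e series at $-1/\tau$ unfolds to an integral over a real vector space. Third, we rotate the contour of this integral, which carries $\tau$ across the real axis.

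Factorisations of such integrals into $q$-series are familiar from physics \cite{BDP}, and were proved for one-dimensional integrals by residues in \cite{GK,GW}. Physicists have also related instanton counting to a three-dimensional theory attached to the boundary of the four-manifold \cite{GGP}. Our type $\hat A$ integrand is of the kind attached to lens spaces in \cite{GPV}.

We note two limitations. In type $\hat D$ we do not allow D5 branes on the four extremal vertices, and we do not treat type $\hat E$.

Section~\ref{sec:bow} defines the varieties and removes the stability condition from the count. The product formulas are proved in Section~\ref{sec:series}. Section~\ref{sec:theta} contains the analysis, in a form covering all three families, and Section~\ref{sec:modularity} deduces Theorems~\ref{thm:main} and~\ref{thm:string}.

\section{Brane diagrams and bow varieties of types $\hat A$ and $\hat D$}\label{sec:bow}

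\subsection{Brane diagrams}
We use the standard form of \cite[Section~2]{GR}. A diagram of type $\hat A_{m-1}$ is a circle carrying, from left to right, NS5 branes $F_1,\dots,F_m$ and D5 branes $E_1,\dots,E_n$. The arcs between them, the D3 branes, carry multiplicities. If $d_-$ and $d_+$ are the multiplicities to the left and right of a 5-brane, the charges are
\[
e_i=d_+-d_-\ \text{ at }E_i,\qquad f_j=d_--d_+\ \text{ at }F_j .
\]
The integer $d$ is the multiplicity to the left of $E_1$.

A diagram of type $\hat D_m$ is a segment carrying $F_3,\dots,F_{m-2},E_1,\dots,E_n$. Each of the two outer D3 branes ends in a \emph{fork} with two \emph{tips}. Let $v$ be the multiplicity of that D3 brane and $v',v''$ those of the tips. The fork has the two charges
\[
v'+v''-v\qquad\text{and}\qquad v'-v''.
\]
They are called $f_1,f_2$ at the left fork and $f_{m-1},f_m$ at the right fork. The integer $d$ is the multiplicity $v'$ at the right fork.

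In both types $(d,e,f)$ determines all multiplicities. If the triple does not come from nonnegative integer multiplicities, then $\M(d,e,f)$ is empty.

\subsection{Bow varieties}
Let $\F$ be a field. Attach to each D3 brane and each tip a vector space of the given dimension, and to each D3 brane an endomorphism $B$. A \emph{solution} $V$ consists of these and the following data.
\begin{itemize}
\item At an NS5 brane, maps $C:V_+\to V_-$ and $D:V_-\to V_+$ with $B_-+CD=0$ and $B_++DC=0$.
\item At a fork with spaces $V,V',V''$, maps $C':V'\to V$, $C'':V''\to V$ and surjections $D':V\to V'$, $D'':V\to V''$ with
\[
D'C'=0,\qquad D''C''=0,\qquad B+C'D'+C''D''=0.
\]
\item At a D5 brane, $A:V_+\to V_-$, $a\in V_-$ and $b\in V_+^*$ with $B_-A-AB_++ab=0$, such that
\begin{enumerate}
\item[(S1)] $\ker A\cap\ker b$ contains no nonzero $B_+$-invariant subspace;
\item[(S2)] $V_-=\F[B_-]a+\im A$.
\end{enumerate}
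\end{itemize}
The right side of (S2) is always $B_-$-invariant, so this is the usual condition.

A subrepresentation $T\subset V$ is \emph{admissible} if it contains every $a$, and every $A$ induces an isomorphism on $V/T$. We call $V$ \emph{stable} if it has no proper admissible subrepresentation. This is the numerical form of GIT stability \cite[Section~2]{NT}, \cite[Section~4]{Ga}. It forces $D'$ and $D''$ to be surjective, so that requirement was no restriction. (For the opposite sign of the stability character, exchange subobjects and quotients in what follows.)

The bow variety $\M(d,e,f)$ is the quotient of the stable solutions over $\C$ by the group $\mathcal G$ of base changes. When nonempty, it is smooth of dimension
\[
\operatorname{vd}=\sum_{i=1}^n\,(d_-+d_+)(E_i)-\sum_{j=1}^mf_j^2 .
\]

\begin{lemma}\label{lem:HN}
\begin{enumerate}
\item Let $V$ satisfy the equations and let $T\subset V$ be admissible. Then $V$ satisfies \textup{(S1)} and \textup{(S2)} if and only if $T$ does.
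\item Each solution has exactly one admissible subrepresentation that is stable.
\item Stable solutions have no nontrivial automorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $A$ on $T$ and on $V$ have the same kernel and cokernel. Condition (S1) concerns subspaces of the kernel, and (S2) says that $\F[B_-]a$ maps onto the cokernel. This proves (1).

By (S2), $A$ is surjective on $V/T$ for any subrepresentation $T$ containing the vectors $a$. Hence admissible subrepresentations are closed under intersection. If $T$ is admissible, then $T'\subset T$ is admissible in $T$ exactly when it is admissible in $V$. So the smallest admissible subrepresentation is the unique stable one.

Let $g$ be an automorphism. Then $V/\ker(g-1)\cong\im(g-1)$ is killed by every $b$, so $A$ is injective on it by (S1). Thus $\ker(g-1)$ is admissible, and $g=1$ if $V$ is stable.
\end{proof}

\subsection{Removing the stability condition}
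From now on $\F$ is a finite field of odd cardinality $\ell$. By the uniqueness in Lemma~\ref{lem:HN}, stability over $\F$ and over $\overline\F$ agree. Summing over isomorphism classes of solutions, set
\[
\mathcal N_n=\sum_V\frac{\ell^{-\operatorname{vd}(V)/2}}{|\Aut V|}\,q^dz^ey^f .
\]
Let $\mathcal N_n^s$ be the same sum over stable solutions. Let $\mathcal N_0$ be the sum over all solutions for the diagram without D5 branes. These are formal series, completed with respect to the multiplicities.

\begin{proposition}\label{prop:ratio}
We have $\mathcal N_n=\mathcal N^s_n\cdot\mathcal N_0$.
\end{proposition}

\begin{proof}
Solutions counted by $\mathcal N_0$ are the same as solutions $Q$ with $a=b=0$ and all $A$ invertible. By Lemma~\ref{lem:HN}, each solution is in a unique way an extension of such a $Q$ by a stable solution $T$, and each such extension is a solution.

Fix $T$ and $Q$. An extension is given by the off-diagonal blocks $Q\to T$ of the maps, together with the restrictions of the covectors $b$ to $Q$. The equations are linear in these blocks. We claim that they are independent.

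By the trace pairing, a linear relation among them is a collection of maps $T\to Q$, one for each equation. At a D5 brane this is a map $\xi:T_-\to Q_+$. Varying the blocks of $b$ and $A$ gives $\xi a=0$ and $\xi B_-=B_+\xi$. Hence $\varphi_-=A\xi$ and $\varphi_+=\xi A$ commute with $A$ and $B$. For every other equation the multiplier is itself a map between corresponding spaces of $T$ and $Q$, and we call it $\varphi$, with a suitable sign.

Varying the blocks of $B$ shows that the two maps $\varphi$ attached to a D3 brane agree. Varying the remaining blocks shows that $\varphi$ commutes with the maps at the NS5 branes and forks. So $\varphi:T\to Q$ is a homomorphism killing every $a$. By (S2) we have $\xi(T_-)=\xi(AT_+)$, so $A$ is an isomorphism on $\im\varphi$. Therefore $\ker\varphi$ is admissible. Stability gives $\varphi=0$, and so $\xi=0$. The claim follows.

The weighted number of extensions is thus $\ell^c/(|\Aut T|\,|\Aut Q|)$. Here $c$ is the number of unknowns, minus the number of equations, minus the dimension of the group of off-diagonal base changes. Counting brane by brane gives
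\[
c=\sum_{i}\dim Q_+(E_i)-f(T)\cdot f(Q)=\tfrac12\big(\operatorname{vd}(V)-\operatorname{vd}(T)-\operatorname{vd}(Q)\big),
\]
where $\operatorname{vd}(Q)=-f(Q)\cdot f(Q)$ is computed without D5 branes.
\end{proof}

\section{Refined generating series}\label{sec:series}

\subsection{The Hall algebra}
Let $R=\F[B]$ be the polynomial ring. For a finite $R$-module $V$ put $|V|=\dim V$ and $a_V=|\Aut_RV|$. The Hall algebra $\mathcal H$ has basis $u_V$ and the commutative product $u_Cu_M=\sum_Vg^V_{CM}u_V$, where $g^V_{CM}$ counts the submodules of $V$ isomorphic to $M$ with quotient $C$. We grade it by $\deg u_V=|V|$ and complete it. It carries the form $\langle u_V,u_{V'}\rangle=\delta_{VV'}/a_V$, and $h^*$ denotes the adjoint of multiplication by $h$.

Let $\F^r$ denote the module on which $B$ acts by zero, and put
\[
\se(y)=\sum_{r\ge0}\ell^{r^2/2}y^r\,u_{\F^r},\qquad\qquad
\cy(z)=\sum_{C\text{ cyclic}}a_C\,\ell^{-|C|/2}z^{|C|}\,u_C .
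\]
We recall the following from \cite[III.2--III.4]{Ma}. The algebra $\mathcal H$ is a tensor product of rings of symmetric functions, one for each prime of $R$. Up to rescaling by degree, the form is the Hall--Littlewood scalar product, so for a power sum $p$ the operator $p^*$ is a multiple of $\partial/\partial p$. The series $\se$ is a generating function of the elementary functions $e_r$, and $\cy$ is a product of generating functions of the functions $q_r$. Both are therefore exponentials of linear combinations of power sums.

For two such exponentials $g,h$, the functional $\langle g,-\rangle$ is multiplicative, and as operators
\begin{equation}\label{eq:heis}
g^*h=\langle g,h\rangle\,h\,g^* .
\end{equation}
Since $\sum_{C\text{ cyclic}}a_Cs^{|C|}=(1-\ell s)/(1-\ell^2s)$, we have
\begin{equation}\label{eq:pair}
\langle\se(y),\cy(z)\rangle=1+yz,\qquad \langle\cy(z),\cy(z')\rangle=\zeta(zz'),\qquad \zeta(s):=\frac{1-s}{1-\ell s}.
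\end{equation}

\subsection{Branes as operators}
Fix a 5-brane and two modules $V_\pm$. Let $K(V_-,V_+)$ be the number of ways to complete them to solution data at this brane. Multiply it by the brane's share of the weight in $\mathcal N_n$. This is $\ell^{f^2/2}y^f$ for an NS5 brane and $\ell^{-(|V_-|+|V_+|)/2}z^e$ for a D5 brane. The weighted kernel $K'$ defines an operator
\[
\K\,u_{V_-}=\sum_{V_+}\frac{K'(V_-,V_+)}{a_{V_-}}\,u_{V_+}.
\]
In this normalisation $u_{C'}u_C^*$ has kernel $\sum_Ma_M\,g^{V_-}_{CM}\,g^{V_+}_{C'M}$. This is the number of homomorphisms $V_+\to V_-$ with kernel $C'$ and cokernel $C$.

\begin{lemma}\label{lem:ops}
We have $\K_{F_j}=\se(y_j^{-1})\,\se(y_j)^*$ and $\K_{E_i}=\cy(z_i)\,\cy(z_i^{-1})^*$.
\end{lemma}

\begin{proof}
At an NS5 brane the equations force $C$ to be $R$-linear, with cokernel $\F^r$ and kernel $\F^s$ for some $r,s$. Given such a $C$, they determine $D$ on $\im C$, and they determine $D$ modulo $\ker C$. These two prescriptions are compatible and leave $\ell^{rs}$ choices. Since $f=r-s$ and $rs+f^2/2=(r^2+s^2)/2$, the first formula follows.

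At a D5 brane, make $P=R\oplus V_+$ a module by $B(r,v)=(Br-b(v),B_+v)$. This identifies the covectors $b$ with $\operatorname{Ext}^1_R(V_+,R)$. The torsion of $P$ is the largest $B_+$-invariant subspace of $\ker b$. The equation says that
\[
P\to V_-,\qquad (r,v)\mapsto r(B_-)a+Av
\]
is $R$-linear. Condition (S2) says that this map is onto, and (S1) that its kernel is torsion-free.

So $K$ counts modules $P$ of rank one with two surjections $P\to V_\pm$ having torsion-free kernels, and with a generator of the kernel of $P\to V_+$. Such data have no automorphisms, and the generator can be chosen in $\ell-1$ ways. Write $P\cong R\oplus M$ with $M$ finite. Then $|\Aut P|=(\ell-1)a_M\ell^{|M|}$.

A surjection $P\to V$ with torsion-free kernel is an injection $M\to V$ together with a vector generating the cokernel. A cyclic module $C$ has $a_C$ generators, so there are $a_M\ell^{|M|}\sum_{C\text{ cyclic}}a_Cg^V_{CM}$ such surjections. Therefore
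\[
K(V_-,V_+)=\sum_M\ \sum_{C,C'\text{ cyclic}}\ell^{|M|}a_Ca_{C'}\cdot a_M\,g^{V_-}_{CM}\,g^{V_+}_{C'M}.
\]
The weight cancels $\ell^{|M|}$ and leaves $\ell^{-(|C|+|C'|)/2}z^{|C'|-|C|}$.
\end{proof}

\subsection{Forks}
Let $\Phi(y_1,y_2)\in\mathcal H$ count the data at a fork up to base change at the tips, with weight $\ell^{(f_1^2+f_2^2)/2}y_1^{f_1}y_2^{f_2}$. For a linear involution $\sigma$ put $s(\sigma)=\dim\ker(\sigma-1)-\dim\ker(\sigma+1)$. Call a map \emph{odd} if it anticommutes with the involutions. Define
\[
\Gamma(y)=\sum_V\ \sum_{\sigma:\ \sigma B=-B\sigma}\ell^{s(\sigma)^2/2}y^{s(\sigma)}\,u_V .
\]

\begin{lemma}\label{lem:fork}
We have $\Phi(y_1,y_2)=\se(y_1)\,\se(y_1^{-1})\,\Gamma(y_2)$.
\end{lemma}

\begin{proof}
The data at a tip amount to the subspace $U'=\ker D'$ and the map $X'=C'D'$, subject to $\im X'\subset U'\subset\ker X'$. Fix $U'$ and $U''$, and let $r=\dim(U'\cap U'')$ and $s=\operatorname{codim}(U'+U'')$.

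The linear map $(X',X'')\mapsto X'+X''$ has kernel $\Hom(V/(U'+U''),U'\cap U'')$. Its image consists of the maps that kill $U'\cap U''$, land in $U'+U''$, and are odd on
\[
(U'+U'')/(U'\cap U'')=U''/(U'\cap U'')\oplus U'/(U'\cap U'').
\]
Here the involution is $+1$ on the first summand and $-1$ on the second, so $s(\sigma)=f_2$. Finally $f_1=s-r$ and $rs+f_1^2/2=(r^2+s^2)/2$.
\end{proof}

\begin{lemma}[Reflection lemma]\label{lem:reflect}
We have
\[
\cy(z)^*\,\Gamma(y)=\frac{(1+zy)(1+z/y)}{1-\ell z^2}\;\cy(z)\,\Gamma(y).
\]
\end{lemma}

\begin{proof}
Write $\overline H$ for the module $H$ with $B$ replaced by $-B$. We first show that for all $g,h\in\mathcal H$,
\begin{equation}\label{eq:mackey}
\langle gh,\Gamma\rangle=\sum_Ha_H\,\langle g,u_H\Gamma\rangle\,\langle h,u_{\overline H}\,\Gamma\rangle .
\end{equation}
View elements of $\mathcal H$ as conjugation invariant functions of $B$, and fix vector spaces $M\subset V$. The adjoint of the product sends a function to its average over the endomorphisms that preserve $M$ and induce given maps $B_1$ on $M$ and $B_2$ on $V/M$.

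An involution $\sigma$ of $V$ determines the following data: involutions $\sigma_1$ of $V_1=M\cap\sigma M$ and $\sigma_2$ of $V_2=V/(M+\sigma M)$, and an isomorphism $\iota$ from $M/V_1$ to $H=(M+\sigma M)/M$. Put $v_i=\dim V_i$, $p=\dim H$ and $s_i=s(\sigma_i)$. Then $s(\sigma)=s_1+s_2$, and the odd maps $V_2\to V_1$ form a space of dimension $o=(v_1v_2-s_1s_2)/2$.

Given these data, there are $\ell^{p^2}$ choices for $\sigma$ on $(M+\sigma M)/V_1$, one for each lift of $\iota$. Each extends to $V$ in $\ell^{pv_1+pv_2+o}$ ways.

Now fix $\sigma$, and write $V=V_1\oplus H'\oplus\sigma H'\oplus V_2$ compatibly with $\sigma$, where $M=V_1\oplus H'$. The block form shows that $(B_1,B_2)$ comes from an odd $B$ exactly when three conditions hold:
\begin{itemize}
\item $B_1$ preserves $V_1$ and is odd on it;
\item $B_2$ preserves $H$ and is odd on $V_2$;
\item $\iota B_1=-B_2\iota$.
\end{itemize}
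In that case it comes from $\ell^o$ odd maps $B$. Averaging divides by $\ell^{(v_1+p)(v_2+p)}$. The total factor is $\ell^{2o-v_1v_2}=\ell^{-s_1s_2}$, which turns $\ell^{(s_1+s_2)^2/2}$ into $\ell^{s_1^2/2}\ell^{s_2^2/2}$. This proves \eqref{eq:mackey}.

Take $g=\cy(z)$. Since $\langle g,-\rangle$ is multiplicative and $g$ is unchanged by $B\mapsto-B$, we get $g^*\Gamma=\langle g,\Gamma\rangle\,g\,\Gamma$.

It remains to compute $\langle\cy(z),\Gamma\rangle$. A cyclic module admitting $\sigma$ has the form $R/B^j\oplus R/G(B^2)$, with $G$ monic and $G(0)\ne0$. The involutions are $r(B)\mapsto r(-B)\epsilon(B)$ with $\epsilon(B)\epsilon(-B)=1$.

On $R/B^j$ with $j\geq1$ there are $\ell^{\lfloor j/2\rfloor}$ of them for each value $\epsilon(0)=\pm1$. We have $s(\sigma)=0$ for even $j$ and $s(\sigma)=\epsilon(0)$ for odd $j$. The sum over $j$ contributes
\[
1+\frac{(y+y^{-1})z+2z^2}{1-z^2}=\frac{(1+zy)(1+z/y)}{1-z^2}.
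\]
The ring $R/G(B^2)$ is a quadratic \'etale extension of $\F[x]/G(x)$. Here $s(\sigma)=0$, and there are $\ell^{\deg G}\prod_{\mathfrak p\mid G}(1-\chi(\mathfrak p)\ell^{-\deg\mathfrak p})$ elements of norm one, where $\chi$ is the character of the double cover $\mathbb G_m\to\mathbb G_m$. Source and target of this cover have the same zeta function, so the $L$-function of $\chi$ is $1$. The sum over $G$ therefore contributes
\[
\prod_{\mathfrak p\in\mathbb G_m}\frac{1-\chi(\mathfrak p)(z^2/\ell)^{\deg\mathfrak p}}{1-z^{2\deg\mathfrak p}}=\frac{1-z^2}{1-\ell z^2}.\qedhere
\]
\end{proof}

\subsection{The product formulas}

\begin{theorem}\label{thm:product}
In type $\hat D_m$ the formula of Theorem~\ref{thm:introD} holds. In type $\hat A_{m-1}$,
\[
\sum_{e\in\Z^n}Z_ez^e=\prod_{i=1}^n\frac{(q)\prod_{j=1}^m\theta(-z_iy_j)}{(tq)}\ \prod_{i<j}\frac{\theta(z_i/z_j)}{(tz_i/z_j)(tqz_j/z_i)} .
\]
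In both cases the denominators are expanded in nonnegative powers of $t$.
\end{theorem}

\begin{proof}
The stable solutions form a scheme over $\Z$. Over $\C$ it is a principal $\mathcal G$-bundle over $\M$, which is Zariski locally trivial. By Katz's theorem \cite{Ka}, if its number of points is a polynomial in $\ell$ for all odd $\ell$, then that polynomial is its E-polynomial. By Proposition~\ref{prop:ratio}, it suffices to show that $y^{f_0}\mathcal N_n/\mathcal N_0$ is the stated product at $t=\ell$.

\emph{Type $\hat A$.} We have
\[
\mathcal N_n=\Tr\big(q^{\deg}\,\K_{F_m}\cdots\K_{F_1}\K_{E_n}\cdots\K_{E_1}\big).
\]
Move all starred operators to the right by \eqref{eq:heis}. The factors involving $z$ that arise are $\prod_{i<j}\zeta(z_i/z_j)\prod_{i,j}(1+z_iy_j)$. What remains is $\Tr(q^{\deg}hg^*)$, with
\[
h=\prod_i\cy(z_i)\prod_j\se(y_j^{-1}),\qquad g=\prod_i\cy(z_i^{-1})\prod_j\se(y_j).
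\]
Put $h_l=q^{l\deg}(h)$. Cyclicity of the trace and \eqref{eq:heis} give
\[
\Tr(q^{\deg}h_lg^*)=\langle g,h_{l+1}\rangle\Tr(q^{\deg}h_{l+1}g^*).
\]
Hence $\Tr(q^{\deg}hg^*)=\Tr(q^{\deg})\prod_{l\ge1}\langle g,h_l\rangle$. The factors free of $z$ make up $\mathcal N_0$, and by \eqref{eq:pair} the others give the stated product.

\emph{Type $\hat D$.} At the right fork $2d=v+f_{m-1}+f_m$. Therefore
\[
\mathcal N_n=\big\langle\Psi',\,q^{\deg/2}\,\K_{E_n}\cdots\K_{E_1}\Psi\big\rangle,
\]
where $\Psi=\K_{F_{m-2}}\cdots\K_{F_3}\Phi(y_1,y_2)$ and $\Psi'=\Phi(q^{1/2}y_{m-1},q^{1/2}y_m)$. By Lemmas~\ref{lem:ops}--\ref{lem:reflect} and \eqref{eq:heis}, we have $\cy(z)^*\Psi=\psi(z)\cy(z)\Psi$, and likewise for $\Psi'$, with
\[
\psi(z)=\frac{\prod_{j\le m-2}(1+zy_j)(1+z/y_j)}{1-\ell z^2},\qquad
\psi'(z)=\frac{\prod_{j>m-2}(1+q^{1/2}zy_j)(1+q^{-1/2}z/y_j)}{1-\ell z^2}.
\]
Applying this repeatedly gives
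\begin{equation}\label{eq:multi}
\prod_a\cy(w_a)^*\,\Psi=\prod_a\psi(w_a)\prod_{a<b}\zeta(w_aw_b)\,\prod_a\cy(w_a)\,\Psi .
\end{equation}
Let $w=(z_1,z_1^{-1},\dots,z_n,z_n^{-1})$ and $X(w)=\langle\Psi',q^{\deg/2}\prod_a\cy(w_a)\Psi\rangle$, so that $X(0)=\mathcal N_0$. Moving the starred operators to the right and using \eqref{eq:multi}, we get
\[
\mathcal N_n=\prod_i\psi(1/z_i)\prod_{i<j}\zeta(z_i/z_j)\,\zeta(1/z_iz_j)\cdot X(w).
\]
Reflecting all $\cy(w_a)$ first at $\Psi'$ and then at $\Psi$ gives
\[
X(w)=\prod_a\psi'(q^{1/2}w_a)\,\psi(qw_a)\prod_{a<b}\zeta(qw_aw_b)\,\zeta(q^2w_aw_b)\cdot X(qw).
\]
By iteration,
\[
\frac{X(w)}{X(0)}=\prod_{a<b}\frac{(qw_aw_b)}{(\ell qw_aw_b)}\prod_a\frac{\prod_{j\le m-2}(-qw_ay_j)(-qw_a/y_j)\prod_{j>m-2}(-qw_ay_j)(-w_a/y_j)}{(\ell qw_a^2)} .
\]
In $\mathcal N_n/\mathcal N_0$, the factors containing $z_i$ and $y_j$ combine to $\theta(-y_j/z_i)\theta(-1/y_jz_i)$ when $j\le m-2$. When $j>m-2$ they combine to $\theta(-z_i/y_j)\theta(-1/y_jz_i)$, and $\theta(-z_i/y_j)=(z_i/y_j)\,\theta(-y_j/z_i)$. This accounts for $z_i^2$ and for $y^{f_0}$. The other factors are as stated.
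\end{proof}

\begin{remark}
The argument applies to any order of the 5-branes. By \eqref{eq:heis} we have $\K_F\K_E=zy\,\K_E\K_F$, which is the Hanany--Witten relation. In particular, up to a monomial, the series $Z_e$ with $4-m\le e_1\le\dots\le e_n\le0$ give the Betti numbers of all quiver varieties of type $\hat D_m$ framed at inner vertices.
\end{remark}

Setting $t=1$ gives the dihedral analogue of \cite[Theorem~1.1]{GR}.

\begin{corollary}
In type $\hat D_m$ the generating series of the Euler numbers is
\[
\sum_eZ_e|_{t=1}\,z^e=\prod_{i=1}^n\frac{z_i^2\prod_{j=1}^m\theta(-y_j/z_i)\,\theta(-1/y_jz_i)}{\theta(1/z_i^2)} .
\]
\end{corollary}

\begin{example}
Take type $\hat D_4$ with $n=1$ and $e=0$, so that the central vertex is framed. The coefficient of $q^0$ in $Z_0$ is $t+\operatorname{ch}\Lambda^2\C^8$. Its constant term $t+4$ belongs to the minimal resolution of the $D_4$ singularity. The coefficient of $qy_3y_4$ is $t^2+5t+11$. It belongs to the fourfold with dimension vector $\delta$. The number $11$ is the multiplicity of $\Lambda_2-\delta$ in $L(\Lambda_2)$, as Nakajima's theorem requires.
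\end{example}

\section{Deformed Fourier coefficients of theta functions}\label{sec:theta}

\subsection{The setting}\label{sec:setting}
Let $L$ be a lattice and $\h=L\otimes\C$. For a linear form $\lambda$ on $\h$ write $z^\lambda=\ex(\lambda(x))$. We fix the following data.
\begin{itemize}
\item A finite set $N\subset\Hom(L,\Z)$, a point $x_0\in\h_\R$ and a number $\varepsilon>0$, with $\varepsilon\le\omega(x_0)\le1-\varepsilon$ for all $\omega\in N$.
\item A positive definite integral symmetric form $\kappa_0$ on $L$. We put $\kappa=\kappa_0+\sum_{\omega\in N}\omega\otimes\omega$.
\item A finite group $W$ acting on $L$ and preserving $\kappa_0$ and $N\cup-N$, with a character $\epsilon:W\to\{\pm1\}$.
\end{itemize}
Let $P$ be the set of linear forms $\lambda$ with $\lambda(\beta)\in\frac12\kappa(\beta,\beta)+\Z$ for all $\beta\in L$. The group $\hat W=W\ltimes L$ acts on functions on $\h$: the group $W$ by substitution twisted by $\epsilon$, and $\beta\in L$ by
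\[
(T_\beta F)(x)=(-1)^{\kappa(\beta,\beta)}q^{\kappa(\beta,\beta)/2}\,\ex(\kappa(\beta,x))\,F(x+\tau\beta).
\]
It permutes the monomials $\pm q^lz^\lambda$ with $l\in\Z$ and $\lambda\in P$. Let $\Th(\tau)$ be the space of entire $\hat W$-invariant Fourier series with exponents in $P$.

The stabiliser of $\lambda\in P$ is finite, and it acts on $z^\lambda$ by signs. Let $\B$ be a set of representatives of the orbits for which these signs are all $+1$. The orbit sums of the $z^\lambda$ with $\lambda\in\B$ form a basis of $\Th(\tau)$.

Put
\[
\Delta=\prod_{\omega\in N}(tz^{-\omega})(tqz^\omega)=\prod_{a\in\A}(1-ta),\qquad \A=\{q^lz^{-\omega},\,q^{l+1}z^\omega:\ \omega\in N,\ l\ge0\}.
\]
On the contour $\mathcal C=-\tau x_0+\h_\R$ we have $|a|\le|q|^\varepsilon$ for all $a\in\A$. For $\Ima(u+\varepsilon\tau)>0$, $\lambda\in P$ and $\Theta\in\Th(\tau)$ define
\[
c_\lambda(\Theta)=\int_{\mathcal C/L}\frac{z^{-\lambda}\,\Theta}{\Delta}\,dx,
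\]
where $\h_\R/L$ has volume one. Let $c(\Theta)$ be the column vector $(c_\lambda(\Theta))_{\lambda\in\B}$.

\subsection{Poincar\'e series}
For $\mu\in\B$ let
\[
\Pi_\mu=\sum_{w\in\hat W}w(z^\mu\Delta).
\]
We have $|\Delta(x+\tau\beta)|\le e^{O(1+|\beta|)}|q|^{-\sum_\omega\omega(\beta)^2/2}$, locally uniformly in $(x,t,\tau)$. So the terms with translation part $\beta$ are bounded by $e^{O(1+|\beta|)}|q|^{\kappa_0(\beta,\beta)/2}$. Hence $\Pi_\mu\in\Th(\tau)$, and it is entire in $t$.

\begin{lemma}\label{lem:gram}
For $\lambda\in P$ and $\mu\in\B$, the function $G_{\lambda\mu}=c_\lambda(\Pi_\mu)$ lies in $\Z[t,q^{\pm1}]$. At $t=0$ the matrix $G=(G_{\lambda\mu})_{\lambda,\mu\in\B}$ is diagonal with positive integer entries.
\end{lemma}

\begin{proof}
We integrate term by term. Acting by substitution alone, $\hat W$ permutes $\A\cup\A^{-1}$. With $\A_w=\A\setminus w\A$, this gives
\begin{equation}\label{eq:term}
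\frac{w(z^\mu\Delta)}{\Delta}=w(z^\mu)\prod_{a\in\A_w}\frac{1-t/a}{1-ta}.
\end{equation}
Let $\beta$ be the translation part of $w$. The elements of $\A_w$ have the form $q^lz^\nu$ with $\nu\in\pm N$ and $\nu(\beta)\ge0$, and each $\nu$ occurs at most $\nu(\beta)+1$ times. So each $z^\lambda$ occurring in the expansion of \eqref{eq:term} satisfies
\[
\lambda(\beta)\ge\kappa(\beta,\beta)-\sum_{\omega\in N}\omega(\beta)^2-O(|\beta|)=\kappa_0(\beta,\beta)-O(|\beta|).
\]
For a fixed $\lambda$, only finitely many $w$ therefore contribute.

For a fixed $w$, all $a\in\A_w$ satisfy $|a|<1$ on $\mathcal C$ and $|a|>1$ on one common translate of $\mathcal C$. Their exponents $\nu$ thus lie in an open half-space, and only finitely many terms of the expansion contribute. This proves the first claim. At $t=0$, the functional $c_\lambda$ is an ordinary Fourier coefficient, and $G_{\lambda\mu}=\delta_{\lambda\mu}|\operatorname{Stab}\mu|$.
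\end{proof}

\begin{corollary}\label{cor:coeff}
\begin{enumerate}
\item Each $c_\lambda$ continues meromorphically to all $u\in\C$.
\item For generic $(u,\tau)$ the map $c:\Th(\tau)\to\C^\B$ is an isomorphism, and
\[
\Theta=\sum_{\mu\in\B}(G^{-1}c(\Theta))_\mu\,\Pi_\mu .
\]
\item Each $c_\lambda$ with $\lambda\in P$ is a $\Q(t,q)$-linear combination of the entries of $c$.
\item We have $c|_{u\mapsto u+\tau}=H(t,q)\,c$ for an invertible matrix $H$ over $\Q(t,q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $\Pi_\mu$ are entire in $t$ and form a basis at $t=0$. So $\Theta=\sum_\mu b_\mu\Pi_\mu$ with meromorphic coefficients $b_\mu$, and $c_\lambda(\Theta)=\sum_\mu G_{\lambda\mu}b_\mu$. This gives (1)--(3), with coefficients in (3) that are regular at $t=0$.

Replacing $t$ by $qt$ multiplies $1/\Delta$ by $\prod_\omega(1-tz^{-\omega})(1-tqz^\omega)$. So (3) gives a matrix $H$ as in (4). It is the identity at $t=0$, and hence invertible.
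\end{proof}

\subsection{Unfolding}
A tilde will denote evaluation at $(u/\tau,-1/\tau)$. Thus $\tilde t=\ex(u/\tau)$ and $\tilde q=\ex(-1/\tau)$. Put $\C'=\C\setminus(-\infty,0]$. We use Faddeev's quantum dilogarithm in the form
\begin{equation}\label{eq:phi}
\phi(v)=\prod_{l\ge0}\frac{1-\tilde q^{\,l+1}\ex(v/\tau)}{1-q^l\,\ex(v)} .
\end{equation}
We need the following standard facts \cite{Fa}, \cite[Appendix~A]{AK}.
\begin{enumerate}
\item[(F1)] $\phi$ continues meromorphically to $(v,\tau)\in\C\times\C'$, with poles only at $v\in-\Z_{\ge0}-\tau\Z_{\ge0}$.
\item[(F2)] $\phi(v)\,\phi(1+\tau-v)=-J^{-1}\,\ex\big(v(v-1-\tau)/2\tau\big)$, where $J=i\,\ex(-(\tau+\tau^{-1})/12)$.
\item[(F3)] $\phi(v)\to1$ as $v\to\infty$ in a closed subsector of $\{\Ima v>0,\ \Ima(v/\tau)>0\}$, locally uniformly in $\tau\in\C'$.
\end{enumerate}
For the uniformity in (F3), note that Faddeev's integral for $\log\phi$ is exponentially small in a strip along the ray $i\sqrt\tau\,\R_{>0}$. One leaves the strip by $O(|v|)$ applications of $\phi(v+1)=(1-\ex(v/\tau))\phi(v)$, and each contributes a factor exponentially close to $1$.

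For a function $F$ on $\h$ let $F^S(x)=\ex(-\kappa(x,x)/2\tau)\,F(x/\tau)$. Then
\begin{equation}\label{eq:ST}
(\tilde T_\beta F)^S(x)=(-1)^{\kappa(\beta,\beta)}F^S(x-\beta).
\end{equation}
In the same way, real translations of $F$ turn into the operators $T_\beta$. So $F\mapsto F^S$ is an isomorphism $\Th(-1/\tau)\to\Th(\tau)$. Define
\[
g_\mu(x;t)=\sum_{w\in W}\epsilon(w)\,z^{w\mu}\prod_{\omega\in N}(1-tz^{-w\omega}),
\]
and for $\lambda,\mu\in\B$ put
\begin{equation}\label{eq:I}
I_{\lambda\mu}(u,\tau)=\int_{\mathcal C}\ex\Big(-\frac{\kappa(x,x)}{2\tau}-\lambda(x)\Big)\,g_\mu\Big(\frac x\tau;\tilde t\Big)\prod_{\omega\in N}\phi\big(u-\omega(x)\big)\,\phi\big(u+\tau+\omega(x)\big)\,dx .
\end{equation}

\begin{theorem}\label{thm:unfold}
For $\Theta\in\Th(-1/\tau)$ we have
\[
c(\Theta^S)=I(u,\tau)\;G(\tilde t,\tilde q)^{-1}\;\tilde c(\Theta).
\]
The matrix $I$ continues meromorphically to $\C\times\C'$, and it is holomorphic near $\{0\}\times\C'$.
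\end{theorem}

\begin{proof}
\emph{The identity.} Let $\tau\in\HH$ and $\Ima(u+\varepsilon\tau)>0$. Write $\tilde\Pi_\mu=\sum_\beta\tilde T_\beta F$, where
\[
F(x)=g_\mu(x;\tilde t)\prod_{\omega\in N}\prod_{l\ge1}(1-\tilde t\tilde q^{\,l}z^{-\omega})(1-\tilde t\tilde q^{\,l}z^{\omega}).
\]
Under $x\mapsto x-\beta$, the function $z^{-\lambda}/\Delta$ changes by the same sign as in \eqref{eq:ST}. The series converges absolutely and uniformly on compact sets. So the sum over $\beta$ unfolds the integral:
\[
c_\lambda(\tilde\Pi_\mu^S)=\int_{\mathcal C}\frac{z^{-\lambda}F^S}{\Delta}\,dx=I_{\lambda\mu}.
\]
The identity now follows from Corollary~\ref{cor:coeff}(2) at $(u/\tau,-1/\tau)$. Since $u\mapsto u+\tau$ does not change $\tilde t$, Corollary~\ref{cor:coeff}(4) also gives
\begin{equation}\label{eq:diff}
I(u+\tau,\tau)=H(t,q)\,I(u,\tau).
\end{equation}

\emph{Rotating the contour.} For $\tau\in\C'$ consider angles $\alpha$ with
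\begin{equation}\label{eq:angle}
\max(0,-\arg\tau)<\alpha<\tfrac12(\pi-\arg\tau),\qquad\qquad \Ima\big(e^{i\alpha}(u+\varepsilon\tau)\big)>0 .
\end{equation}
The first condition can always be met. It says that $\alpha$, $\alpha+\arg\tau$ and $2\alpha+\arg\tau$ all lie in $(0,\pi)$. Let $I^\alpha$ be the integral \eqref{eq:I} taken over $x=-\tau x_0+e^{-i\alpha}s$, $s\in\h_\R$.

On this contour every argument $v$ of $\phi$ has $\Ima(e^{i\alpha}v)>0$. By (F1), every pole has $\Ima(e^{i\alpha}v)\le0$. So the contour meets no poles.

As $\omega(s)\to\pm\infty$, one of the two arguments attached to $\omega$ goes to infinity in the direction $-e^{-i\alpha}$, which lies in the sector of (F3). Applying (F2) to the other factor produces an argument with the same direction. Hence
\begin{equation}\label{eq:bound}
\big|\phi(u-\omega(x))\,\phi(u+\tau+\omega(x))\big|\le e^{O(1+|s|)}\,\big|\ex(\omega(x)^2/2\tau)\big| .
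\end{equation}
The integrand is therefore bounded by
\[
\exp\Big(-\frac{\pi\sin(2\alpha+\arg\tau)}{|\tau|}\,\kappa_0(s,s)+O(1+|s|)\Big),
\]
locally uniformly in $(u,\tau,\alpha)$. So $I^\alpha$ is holomorphic in $(u,\tau)$. If $e^{-i\alpha}$ is replaced by a nearby complex number, the integral is holomorphic in that number and invariant under its positive rescalings. So $I^\alpha$ is locally constant in $\alpha$.

For $\tau\in\HH$ and $\Ima(u+\varepsilon\tau)>0$, the bound \eqref{eq:bound} remains uniform as $\alpha\to0$. Indeed, along the direction $-e^{-i\alpha}$ the numerator of \eqref{eq:phi} tends to $1$ uniformly, and $|\ex(v)|$ does not increase. Hence $1/\phi$ is bounded far out, and so is $\phi$ if $|\ex(v)|<1$ at the starting point. By dominated convergence, $I^\alpha=I$ for small $\alpha$.

\emph{Conclusion.} For a given $(u,\tau)$, the angles satisfying \eqref{eq:angle} form an interval. So the $I^\alpha$ glue to a holomorphic continuation of $I$ on the set $U\subset\C\times\C'$ where this interval is nonempty. The set $U$ is open and connected, and it contains $\{0\}\times\C'$. It is stable under $u\mapsto u+\tau$, and finitely many such shifts move any point of $\C\times\C'$ into $U$. Equation \eqref{eq:diff} persists on $U$. Since $H$ is invertible, it continues $I$ meromorphically to $\C\times\C'$.
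\end{proof}

\section{Modularity}\label{sec:modularity}

Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and write $\gamma(u,\tau)=(u/j,\gamma\tau)$. The following reduction appears in \cite{GW}. We include the short proof.

\begin{lemma}\label{lem:cocycle}
Let $\Omega_\gamma$ be generically invertible meromorphic matrices on $\C\times\HH$ that satisfy $\Omega_{\gamma\gamma'}(u,\tau)=\Omega_{\gamma'}(u,\tau)\,\Omega_\gamma(\gamma'(u,\tau))$. Suppose that $\Omega_T=1$ and that $\Omega_S$ continues to $\C\times\C'$. Then $\Omega_\gamma$ continues to $\C\times\C_\gamma$ whenever $\gamma_{21}\ne0$.
\end{lemma}

\begin{proof}
Let $\gamma_{21}>0$, put $p=\lceil\gamma_{22}/\gamma_{21}\rceil$, and write $\gamma=\gamma'ST^p$. The bottom row of $\gamma'$ is $(p\gamma_{21}-\gamma_{22},\gamma_{21})$, so $0\le\gamma'_{21}<\gamma_{21}$. We have
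\[
\Omega_\gamma(u,\tau)=\Omega_S(u,\tau+p)\,\Omega_{\gamma'}(ST^p(u,\tau)).
\]
If $j>0$, then $\tau+p>0$, and the automorphy factor of $\gamma'$ at $ST^p\tau$ is $j/(\tau+p)>0$. The claim follows by induction on $\gamma_{21}$, ending at a power of $T$. For $\gamma_{21}<0$ use $\Omega_\gamma=(\Omega_{\gamma^{-1}}\circ\gamma)^{-1}$.
\end{proof}

The odd theta function $\vartheta(x)=\ex(-x/2)\,\theta(\ex(x))$ satisfies $\vartheta(x+1)=-\vartheta(x)$ and $\vartheta(x+\tau)=-q^{-1/2}\ex(-x)\vartheta(x)$. Jacobi's transformation formula and \eqref{eq:phi} give
\begin{equation}\label{eq:jacobi}
\vartheta(x)=J\,\ex(-x^2/2\tau)\,\tilde\vartheta(x/\tau),\qquad\qquad
\frac{(q)}{(tq)}=\frac{\phi(u+\tau)}{\phi(\tau)}\prod_{l\ge1}\frac{1-\tilde q^{\,l}}{1-\tilde t\tilde q^{\,l}} .
\end{equation}
Here $\phi(\tau)=\sqrt{-i\tau}\,\ex((\tau+\tau^{-1})/24)$ has no zeros or poles on $\C'$.

\subsection{Bow varieties}
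We apply Section~\ref{sec:theta} with $L=\Z^n$, with $\epsilon$ the sign of the underlying permutation, and with the following data.
\[
\begin{array}{c|c|c}
 & \hat A_{m-1} & \hat D_m\\ \hline
W & S_n & S_n\ltimes\{\pm1\}^n\\
N & x_j-x_i\ (i<j) & x_j\pm x_i\ (i<j),\ \ 2x_i\\
\kappa_0(x,x) & m\sum x_i^2 & (2m-4)\sum x_i^2\\
\lambda(e)_i & e_i+i-\frac{m+n+1}2 & e_i+i+m-3\\
F_\eta(x) & \prod_j\vartheta(x+\eta_j) & \prod_j\vartheta(x+\eta_j)\,\vartheta(x-\eta_j)\\
\Upsilon(x) & \prod_{i<j}\vartheta(x_i-x_j) & \prod_{i<j}\vartheta(x_i-x_j)\,\vartheta(-x_i-x_j)
\end{array}
\]
For $x_0$ we take a small positive multiple of $(1,2,\dots,n)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\Theta_\eta=\Upsilon\prod_iF_\eta(x_i)$ lies in $\Th(\tau)$. Replacing $z_i$ by $-z_i$ in Theorem~\ref{thm:product} gives
\begin{equation}\label{eq:Zc}
Z_e=(-1)^{|e|}\,\frac{(q)^n}{(tq)^n}\;c_{\lambda(e)}(\Theta_\eta),\qquad |e|=\textstyle\sum e_i .
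\end{equation}
The expansion in Theorem~\ref{thm:product} converges absolutely on $\mathcal C$ for $|t|\le1$.

We claim that we may take $\B=\lambda(\E)$. In type $\hat D$ we have $\kappa(x,x)=2(m+n-1)\sum x_i^2$, and sign changes act with trivial character. The relevant orbits are thus represented by $0\le\lambda_1<\dots<\lambda_n\le m+n-1$.

In type $\hat A$, stabilisers are generated by affine reflections, which act by $-1$. So the relevant orbits are the free ones. Modulo the non-extended affine Weyl group, they are represented by $\lambda_1<\dots<\lambda_n<\lambda_1+m+n$, that is, by $e_1\le\dots\le e_n\le e_1+m$. The remaining generator acts by $e\mapsto(e_2,\dots,e_n,e_1+m)$, and $\E$ is a set of representatives for it. This proves the claim.

Next, the functions $\Theta_\eta$ span $\Th(\tau)$. Each element of $\Th(\tau)$ vanishes on the zeros of $\Upsilon$. Its quotient by $\Upsilon$ is a symmetric tensor in $Y^{\otimes n}$, where $Y$ is a space of theta functions of one variable. These have degree $m$ in type $\hat A$, and they are even of degree $2m$ in type $\hat D$. Symmetric tensors are spanned by $n$-th powers. By looking at its zeros, we see that each element of $Y$ is a multiple of some $F_\eta$.

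Part (1) now follows from \eqref{eq:Zc} and Corollary~\ref{cor:coeff}.

Let $p$ be the number of factors $\vartheta$ in $\Theta_\eta$. By \eqref{eq:jacobi},
\[
\Theta_\eta=J^p\,\ex(-k\,\eta\cdot\eta/2\tau)\,(\tilde\Theta_{\eta/\tau})^S .
\]
So Theorem~\ref{thm:unfold} gives the transformation law for $S$, with
\begin{equation}\label{eq:Omega}
\Omega_S=J^p\Big(\frac{\phi(u+\tau)}{\phi(\tau)}\Big)^{n}\;\Sigma\;I(u,\tau)\,G(\tilde t,\tilde q)^{-1}\,\Sigma,\qquad \Sigma=\operatorname{diag}\big((-1)^{|e|}\big).
\end{equation}
This matrix is meromorphic on $\C\times\C'$. It is generically invertible by the linear independence in part (1). Only integral powers of $q$ occur in $Z_e$, so the law holds for $T$ with $\Omega_T=1$.

Since $S$ and $T$ generate $\SL_2(\Z)$, the law holds for all $\gamma$. Linear independence gives the uniqueness of $\Omega_\gamma$, and hence the cocycle relation. This proves (2), and (3) follows from Lemma~\ref{lem:cocycle}.
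\end{proof}

\subsection{String functions}

\begin{proof}[Proof of Theorem~\ref{thm:string}]
Let $\mathfrak g$ have rank $r$ and dual Coxeter number $h^\vee$. Let $L$ be the coroot lattice, $N$ the set of positive roots, $W$ the Weyl group and $\epsilon$ the sign. Let $\kappa_0=k(\,,)$, where long roots have square length $2$. Then $\kappa=(k+h^\vee)(\,,)$. We identify weights of level $k$ modulo $\delta$ with their finite parts, and take for $\B$ the set of $\lambda+\rho$ with $\lambda$ dominant.

By definition, $m^\Lambda_\nu(t)$ is the coefficient of $e^\nu$ in
\[
\operatorname{ch}L(\Lambda)\prod_{\hat\alpha>0}\Big(\frac{1-e^{-\hat\alpha}}{1-te^{-\hat\alpha}}\Big)^{\operatorname{mult}\hat\alpha},
\]
where the product is over positive affine roots. With $q=e^{-\delta}$ and $\chi_\Lambda=q^{m_\Lambda}\operatorname{ch}L(\Lambda)$, this says that
\[
\mathbf K_{\lambda\Lambda}=\frac{(q)^r}{(tq)^r}\;c_{\lambda+\rho}\Big(\chi_\Lambda\prod_{\omega\in N}\vartheta(-\omega(x))\Big).
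\]
By the Weyl--Kac formula, the functions in the bracket form a basis of $\Th(\tau)$. So $\mathbf K$ is meromorphic and generically invertible.

The theorem of Kac and Peterson \cite{KP} states that the row vector $\chi=(\chi_\Lambda)$ satisfies
\[
\chi(x,\tau)=\ex\big(-k\gamma_{21}(x,x)/2j\big)\,\chi(x/j,\gamma\tau)\,\varrho(\gamma).
\]
Hence $\Omega$ is a cocycle with $\Omega_T=1$. By \eqref{eq:jacobi} and Theorem~\ref{thm:unfold}, the matrix $\Omega_S$ is given by \eqref{eq:Omega} with $p=|N|$, $n=r$ and $\Sigma=1$. Lemma~\ref{lem:cocycle} finishes the proof.
\end{proof}

\subsection{The explicit cocycle}
In type $\hat A$ and for string functions, the matrix $G$ can be evaluated. The argument is Viswanath's \cite{Vi}.

\begin{proposition}\label{prop:diag}
In these two cases $G$ is diagonal. The entry $G_{\mu\mu}$ is $\sum_wt^{l(w)}$, summed over the stabiliser of the dominant weight $\mu-\rho$ in the affine Weyl group.
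\end{proposition}

\begin{proof}
Let $*$ be the action of $\hat W$ attached to $\kappa_0$ and the trivial character. The function $z^\rho\Delta|_{t=1}=\prod_\omega\vartheta(-\omega(x))$ is invariant under the action attached to $\kappa-\kappa_0$ and $\epsilon$. So \eqref{eq:term} equals
\[
z^\rho\,(w*z^{\mu-\rho})\prod_{a\in\A_w}\frac{t-a}{1-ta}.
\]
Order the monomials by declaring $M\le M'$ if $M/M'$ is a product of elements of $\A$. Write $w=w'\pi$, with $w'$ in the non-extended affine Weyl group and $\pi\A=\A$. Let $M'$ be the dominant monomial $\pm\pi*z^{\mu-\rho}$.

Suppose that $z^\rho M$ occurs in the expansion, where $M=q^lz^{\lambda-\rho}$ and $\lambda\in\B$. Both $M$ and $M'$ are dominant, and $w'^{-1}\A_w\subset\A^{-1}$. Hence
\[
M\le w'*M'\le M'\le w'^{-1}*M\le M .
\]
So equality holds throughout. This forces $\lambda=\mu$ and $\pi=1$, and $w$ stabilises $\mu-\rho$. The coefficient is then $t^{|\A_w|}=t^{l(w)}$.
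\end{proof}

In these cases $g_\mu/G_{\mu\mu}$ is the Weyl denominator times the Hall--Littlewood polynomial of weight $\mu-\rho$. Up to the factors displayed in \eqref{eq:Omega}, each entry of $\Omega_S$ is thus a single Gaussian integral of a Hall--Littlewood polynomial against quantum dilogarithms. Since $G$ is invertible at $t=1$, we may also differentiate the transformation law at $u=0$.

\begin{corollary}
In type $\hat A$, let $\mathbf Z^{(r)}=(t\partial_t)^r\mathbf Z|_{t=1}$ be the generating series of the $r$-th moments of the Betti numbers. There are matrices $\Omega^{(r)}(\tau)$, holomorphic on $\C\setminus(-\infty,0]$, such that
\[
\mathbf Z^{(r)}(\eta,\tau)=\ex\Big(-\frac{n\,\eta\cdot\eta}{2\tau}\Big)\sum_{s=0}^r\binom rs\,\tau^{-s}\,\Omega^{(r-s)}(\tau)\,\mathbf Z^{(s)}\Big(\frac\eta\tau,-\frac1\tau\Big).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:Omega}, Theorem~\ref{thm:unfold} and Proposition~\ref{prop:diag}, the matrix $\Omega_S$ is holomorphic near $\{0\}\times\C'$. Apply the Leibniz rule.
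\end{proof}

For $r=0$ this is the classical transformation law of the theta quotients of \cite{GR}.

\begin{example}
In type $\hat A_0$ we have $\E=\{0\}$, and the varieties parametrise framed torsion-free sheaves of rank $n$ on $\mathbb P^2$. By \cite{NY}, $Z_0=\prod_{s=1}^n(t^sq)^{-1}$. Hence
\[
\Omega_S=\prod_{s=1}^n\phi(su+\tau).
\]
The poles of this function fill a quadrant of a lattice, so the cocycle cannot be replaced by a classical automorphy factor. Comparison with \eqref{eq:Omega} evaluates the $n$-fold integral \eqref{eq:I} as a product of $n$ quantum dilogarithms. An evaluation of this form is predicted by the duality of \cite{KKP} between $U(n)$ Chern--Simons theory with an adjoint field and $n$ free fields.
\end{example}

\end{document}
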